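\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\lan}{{\mathcal L}}
\newcommand{\ba}{{\bf a}}

\begin{document}
\baselineskip 15pt

\title[Uniqueness and mixing of weighted equilibrium states]
{A short proof of uniqueness and mixing for weighted equilibrium states on subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subshift with weak specification, and let $f$ be a potential on $X$ with the Bowen property. Feng proved that exactly one invariant measure maximizes the integral of $f$ plus a weighted sum of the entropies on $X$ and on a chain of its factors, and he obtained lower bounds for the correlations of this measure. We give a short proof of the whole theorem from elementary inequalities for Shannon entropy. One gluing argument shows that, for every maximizing measure, a fixed finite family of shifts of any tail set of positive measure covers $X$. Uniqueness and the correlation bounds both follow. The proof gives the constant $1$ in these bounds, hence mixing under specification, and it does not require the factors to form a chain.
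\end{abstract}

\maketitle

\section{Introduction}

Let $X=X_1,X_2,\ldots,X_k$ be subshifts over finite alphabets, all one-sided or all two-sided, and write $\sigma$ for the shift on each of them. Let $\tau_i:X\to X_i$ be factor maps, with $\tau_1$ the identity. Fix $\ba=(a_1,\ldots,a_k)$ with $a_1>0$ and $a_2,\ldots,a_k\geq 0$. For $f\in C(X)$, and $\eta$ in the set $\M(X,\sigma)$ of invariant Borel probability measures, put
\begin{equation}\label{e-P}
P(\eta)=\int f\,d\eta+\sum_{i=1}^k a_i\,h_{\eta\circ\tau_i^{-1}}(\sigma).
\end{equation}
A maximizer of $P$ is called an {\it $\ba$-weighted equilibrium state of $f$}.

Let $\lan(X)$ be the set of finite words occurring in $X$. The subshift $X$ has {\it weak $p$-specification} if all $U,V\in\lan(X)$ can be joined to a word $UKV\in \lan(X)$ with $|K|\leq p$. It has {\it specification} if, for some $p$, this can always be done with $|K|=p$. Put $S_nf=\sum_{t=0}^{n-1}f\circ\sigma^t$. The function $f$ has the {\it Bowen property} if there is $c>0$ such that, for all $n\geq 1$ and $x,y\in X$,
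\begin{equation}\label{e-bowen}
x_1\ldots x_n=y_1\ldots y_n\quad\Longrightarrow\quad |S_nf(x)-S_nf(y)|\leq c.
\end{equation}
Our purpose is to give a short proof of the following theorem.

\begin{thm}\label{thm-1}
Let $X$ have weak $p$-specification and let $f\in C(X)$ have the Bowen property. Then $f$ has exactly one $\ba$-weighted equilibrium state $\mu$. It is ergodic, and all Borel sets $A,B\subseteq X$ satisfy
\begin{equation}\label{e-weak}
\liminf_{n\to\infty}\sum_{i=0}^p\mu(A\cap\sigma^{-n-i}B)\geq\mu(A)\mu(B).
\end{equation}
If $X$ has specification, then they satisfy
\begin{equation}\label{e-mix}
\lim_{n\to\infty}\mu(A\cap\sigma^{-n}B)=\mu(A)\mu(B).
\end{equation}
\end{thm}

This contains the main theorem of Feng \cite[Theorem 1.1]{Fen11}. There the maps $\tau_i$ are the compositions along a chain $X_1\to X_2\to\cdots\to X_k$, and the lower limits in \eqref{e-weak} and \eqref{e-mix} are bounded below by an unspecified positive multiple of $\mu(A)\mu(B)$. Feng's theorem answered a question of Gatzouras and Peres \cite[Problem 3]{GaPe96}. Together with the results of Kenyon and Peres \cite{KePe96}, it yields uniqueness of the invariant measure of full dimension for subshifts with weak specification that code invariant sets of diagonal toral endomorphisms; see \cite{Fen11}.

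In the unweighted case with specification, uniqueness is due to Bowen \cite{Bow74} and the $K$-property to Ledrappier \cite{Led77}. Special cases of the weighted problem were settled in, among other papers, \cite{Shi01,Yay09,BaFe09}. The only earlier proof of the general result that we know is Feng's, which is also the one quoted in recent work such as \cite{QiWa26}. It establishes a relative variational principle for sub-additive potentials and constructs an ergodic measure dominating an explicit function on words, built from nested partition sums. It then identifies this measure with the equilibrium state by induction along the chain, starting from a Gibbs measure on the last factor.

We use none of these steps. We evaluate the finite-length version of \eqref{e-P} on random words. Once $\max P$ is normalized to $0$, this quantity is bounded above, and gluing two independent words costs only a constant. If a tail set and its first few shifts failed to cover $X$, we could switch from the uncovered part to that tail set at one of $N$ times, and the time could be read off from the resulting word. Choosing it at random would gain entropy of order $\log N$ at a bounded cost, which is impossible. The factors need no separate treatment, because a random choice cannot lower their average entropy.

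Gaining entropy from the position of a switch is an old idea. It is Landau's argument against phase coexistence in one dimension; see Simon and Sokal \cite{SiSo81}. The closest earlier work is that of Pavlov \cite{Pav17}, who proves uniqueness of unweighted equilibrium states by gluing orbit segments of two distinct ergodic ones at varying times, contradicting an upper bound on partition sums. Lin and Tian \cite{LiTi26} use the Shannon entropy of a random splitting time for surface diffeomorphisms. We add two things. First, replacing partition sums by random words handles all the terms of \eqref{e-P} at once. Second, switching between tail sets of one measure, instead of between two ergodic measures, gives the correlation bounds along with uniqueness. The further results of \cite{Fen11} on sub-additive potentials and on measures of cylinders are neither used nor reproved here.

Sect.~\ref{S-2} fixes notation and lists the textbook facts that we need. Sect.~\ref{S-3} contains the estimates for random words, and Sect.~\ref{S-4} the switching argument. Theorem \ref{thm-1} is deduced in Sect.~\ref{S-5}.

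\section{Preliminaries about subshifts and entropy}\label{S-2}

\subsection{Recoding and normalization}\label{S-2.1}
For a sequence or a word $x$, write $x_{(s,t]}=x_{s+1}\ldots x_t$. Call a finite set $G$ of non-negative integers a {\it gap set} if all non-empty $U,V\in\lan(X)$ can be joined to a word $UKV\in\lan(X)$ with $|K|\in G$.

Factor maps are sliding block codes (cf. \cite{LiMa95}). So there is $r$ such that every $(\tau_ix)_t$ is a function of the block $x_{t-r}\ldots x_{t+r}$, or of $x_t\ldots x_{t+2r}$ in the one-sided case. Take this block as the new $t$-th symbol of $x$. This conjugacy preserves \eqref{e-bowen} and turns a gap set $G$ into the gap set $G+2r$. We may therefore assume that each $\tau_i$ acts letter by letter, and that $X$ has a gap set
$$
G=\{q-p,\ldots,q\},\qquad\mbox{or } G=\{q\}\mbox{ in the case of specification}.
$$
Subtracting a constant from $f$, we also assume that
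\begin{equation}\label{e-zero}
\sup\{P(\eta):\ \eta\in\M(X,\sigma)\}=0.
\end{equation}
These assumptions remain in force from now on. We set
$$
a=a_1+\cdots+a_k,\qquad C=c+q\|f\|_\infty+a\log(q+1).
$$

\subsection{Entropy}\label{S-2.2}
Let $H$ denote the Shannon entropy of random variables with finitely many values. We use the chain rule, the fact that conditioning does not increase entropy, and Fano's inequality: if $J$ takes at most $N$ values and some function of $Z$ equals $J$ with probability at least $1-\delta$, then
\begin{equation}\label{e-fano}
H(J\mid Z)\leq\log 2+\delta\log N
\end{equation}
(see \cite[Chapter 2]{CoTh06}). If $y$ is a random point of a subshift whose law $\nu$ is invariant, then
\begin{equation}\label{e-rate}
h_\nu(\sigma)=\inf_{n\geq 1}\frac1nH(y_{(0,n]})=\lim_{\ell\to\infty}H(y_{\ell+1}\mid y_{(0,\ell]}).
\end{equation}
Moreover $h_\nu(\sigma)$ is affine and weak-star upper semi-continuous in $\nu$ (see \cite[Chapters 4 and 8]{Wal82}). Hence $P$ has the same two properties, and the $\ba$-weighted equilibrium states form a non-empty convex set.

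\section{Estimates for random words}\label{S-3}

A {\it random word} is a random element $W$ of $\lan(X)$ whose length is a fixed integer $n\geq1$. Define
$$
F(W)=\E\,\varphi(W)+\sum_{i=1}^k a_iH(\tau_iW),
$$
where $\varphi(w)=\max\{S_nf(x):\ x\in X,\ x_{(0,n]}=w\}$ for a word $w$ of length $n$. The number $F(W)$ depends only on the law of $W$. We first see how it behaves under mixtures and under gluing.

\begin{lem}\label{lem-mixture}
Let $W$ be a random word and $J$ a random variable with finitely many values. Let $W_j$ have the law of $W$ conditioned on $J=j$. Then
$$
a_1\big(H(J)-H(J\mid W)\big)\leq F(W)-\sum_j\PP(J=j)F(W_j)\leq aH(J).
$$
\end{lem}

\begin{proof}
The terms involving $\varphi$ cancel, so the middle expression is
$$
\sum_{i=1}^k a_i\big(H(\tau_iW)-H(\tau_iW\mid J)\big)=\sum_{i=1}^k a_i\big(H(J)-H(J\mid\tau_iW)\big).
$$
Each bracket lies between $0$ and $H(J)$, and $\tau_1W=W$.
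\end{proof}

\begin{lem}\label{lem-glue}
Let $W_1,\ldots,W_m$ be independent random words. There is a random word $Z=W_1K_1W_2K_2\ldots W_mK_m$ of length $\sum_j|W_j|+mq$, with $|K_j|\in G$ for $j<m$, which is a function of $(W_1,\ldots,W_m)$ and satisfies
$$
F(Z)\geq\sum_{j=1}^mF(W_j)-mC.
$$
\end{lem}

\begin{proof}
For each value of $(W_1,\ldots,W_m)$, choose $K_1,\ldots,K_{m-1}$ successively, using the gap set $G$. Then extend the word on the right, within $\lan(X)$, to the required length.

Take a point $z\in X$ with $z_{(0,|Z|]}=Z$. Split $S_{|Z|}f(z)$ into the $m$ sums over the positions of the words $W_j$ and the $mq$ remaining terms. By \eqref{e-bowen},
$$
\varphi(Z)\geq\sum_j\varphi(W_j)-mc-mq\|f\|_\infty.
$$
The vector $(|K_j|)_{j<m}$ takes at most $(q+1)^m$ values. Together with $\tau_iZ$, it determines the independent words $\tau_iW_1,\ldots,\tau_iW_m$. Hence
$$
H(\tau_iZ)\geq\sum_jH(\tau_iW_j)-m\log(q+1),\qquad i=1,\ldots,k.
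$$
Insert these bounds in the definition of $F(Z)$.
\end{proof}

The next lemma plays the role of Bowen's upper bound on partition sums \cite{Bow74}. Its proof uses averaging along orbits, as in Misiurewicz's proof of the variational principle (cf. \cite[Theorem 9.10]{Wal82}).

\begin{lem}\label{lem-upper}
Every random word $W$ satisfies $F(W)\leq C$.
\end{lem}

\begin{proof}
Gluing $m$ independent copies of $W$ by Lemma \ref{lem-glue} gives a random word $Z_m$ of length $N=m(|W|+q)$ with
\begin{equation}\label{e-copies}
\frac{F(W)-C}{|W|+q}\leq\frac{F(Z_m)}{N}.
\end{equation}
Extend $Z_m$ to a random point $z\in X$ with $z_{(0,N]}=Z_m$. Let $T$ be uniform on $\{0,\ldots,N-1\}$ and independent of $z$, and let $\eta_m$ be the law of $\sigma^Tz$. Along a subsequence, $\eta_m$ converges to a measure $\eta$. It is invariant, since $\|\eta_m\circ\sigma^{-1}-\eta_m\|\leq 2/N$.

By \eqref{e-bowen}, $\E\,\varphi(Z_m)\leq N\int f\,d\eta_m+c$. Now fix $i$ and $\ell\geq1$, put $y=\tau_iz$, and let $b$ be the size of the alphabet of $X_i$. By the chain rule,
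\begin{align*}
H(\tau_iZ_m)\leq H(y_{(0,N+\ell]})
&\leq \ell\log b+\sum_{t=0}^{N-1}H(y_{t+\ell+1}\mid y_{(t,t+\ell]})\\
&=\ell\log b+N\,H(y_{T+\ell+1}\mid y_{(T,T+\ell]},T)\\
&\leq\ell\log b+N\,H(y_{T+\ell+1}\mid y_{(T,T+\ell]}).
\end{align*}
The last conditional entropy is a continuous function of the masses that $\eta_m\circ\tau_i^{-1}$ gives to cylinders of length $\ell+1$. Divide by $N$, let $m\to\infty$ along the subsequence, and then let $\ell\to\infty$. By \eqref{e-rate}, we get $\limsup H(\tau_iZ_m)/N\leq h_{\eta\circ\tau_i^{-1}}(\sigma)$. Thus $\limsup F(Z_m)/N\leq P(\eta)\leq0$ along the subsequence, and \eqref{e-copies} gives $F(W)\leq C$.
\end{proof}

In the other direction, $F$ is bounded below on words drawn from a fixed set of positive measure for an equilibrium state. Similar bounds for partition sums appear in \cite{ClTh13,Pav17}.

\begin{lem}\label{lem-lower}
Let $\mu$ be an $\ba$-weighted equilibrium state of $f$, and let $E$ be a Borel set with $\mu(E)>0$. If $x$ has law $\mu(\,\cdot\mid E)$, then
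$$
F(x_{(s,t]})\geq-\frac{C+a\log2}{\mu(E)}\qquad\mbox{for all } 0\leq s<t.
$$
\end{lem}

\begin{proof}
Let $z$ have law $\mu$. By invariance, \eqref{e-rate} and \eqref{e-zero}, we have $F(z_{(s,t]})\geq(t-s)P(\mu)=0$. Apply the upper bound of Lemma \ref{lem-mixture} with $J={\bf 1}_E(z)$, and estimate the term $J=0$, if it occurs, by Lemma \ref{lem-upper}. This gives
\[
0\leq F(z_{(s,t]})\leq\mu(E)F(x_{(s,t]})+C+a\log2.\qedhere
\]
\end{proof}

\section{Tail sets of weighted equilibrium states}\label{S-4}

For $t\geq0$, let $\B_t$ be the $\sigma$-algebra on $X$ generated by the coordinates $x_s$ with $s>t$. The members of $\T=\bigcap_{t\geq 0}\B_t$ are the {\it tail sets}. If $E$ is a tail set, then so is $\sigma^{-1}E$. The following proposition is the heart of the proof.

\begin{pro}\label{pro-tail}
Let $\mu$ be any $\ba$-weighted equilibrium state of $f$. If $E\in\T$ and $\mu(E)>0$, then
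$$
\mu\Big(\bigcup_{g\in G}\sigma^{-g}E\Big)=1.
$$
\end{pro}

\begin{proof}
Put $E'=\bigcup_{g\in G}\sigma^{-g}E$ and $D=X\setminus E'$, and suppose that $\mu(D)>0$. Let $x$ and $y$ be independent random points with laws $\mu(\,\cdot\mid D)$ and $\mu(\,\cdot\mid E)$. Fix an integer $N\geq2$, and take $\epsilon>0$ so small that
\begin{equation}\label{e-eps}
\frac{N\epsilon}{\mu(D)}+\frac{(q+1)\epsilon}{\mu(E)}\leq\frac12.
\end{equation}

Since $E'$ belongs to every $\B_t$, it can be approximated in measure by sets depending on finitely many coordinates beyond any given time. We can therefore choose, one after another, integers $1=t_1<t_2<\cdots<t_{N+1}$ with $t_{j+1}>t_j+q$, and sets of words $\W_1,\ldots,\W_N$, such that
$$
\mu(B_j\triangle E')<\epsilon,\quad\mbox{where }\ B_j=\{z\in X:\ z_{\Lambda_j}\in\W_j\},\quad\Lambda_j=(t_j+q,\,t_{j+1}].
$$
Put $n=t_{N+1}$. For $j=1,\ldots,N$, Lemma \ref{lem-glue} provides a random word
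$$
Z_j=x_{(0,t_j]}\,K_j\,y_{(t_j,n]}\,K_j',\qquad |K_j|\in G,
$$
of length $n+2q$. By Lemmas \ref{lem-glue} and \ref{lem-lower},
\begin{equation}\label{e-M}
F(Z_j)\geq-M,\quad\mbox{where }\ M=2C+(C+a\log2)\Big(\frac1{\mu(D)}+\frac1{\mu(E)}\Big).
\end{equation}
Note that $M$ does not depend on $N$.

We claim that, with probability at least $1/2$, the index $j$ is the least $l$ for which $(Z_j)_{\Lambda_l}\in\W_l$. Indeed, if $l<j$, then $(Z_j)_{\Lambda_l}=x_{\Lambda_l}$, and
$$
\PP(x_{\Lambda_l}\in\W_l)=\frac{\mu(B_l\setminus E')}{\mu(D)}<\frac{\epsilon}{\mu(D)}.
$$
Next, $\Lambda_j-g\subseteq(t_j,n]$ for all $g\in G$, so $(Z_j)_{\Lambda_j}=y_{\Lambda_j-|K_j|}$. For each fixed $g\in G$, the invariance of $\mu$ and the inclusion $\sigma^{-g}E\subseteq E'$ give
$$
\PP(y_{\Lambda_j-g}\notin\W_j)=\frac{\mu\big((\sigma^{-g}E)\setminus B_j\big)}{\mu(E)}<\frac{\epsilon}{\mu(E)}.
$$
A union bound over all $l<j$ and all $g\in G$, together with \eqref{e-eps}, proves the claim.

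Now let $J$ be uniform on $\{1,\ldots,N\}$ and independent of $(x,y)$, and put $Z=Z_J$. By the claim and \eqref{e-fano}, $H(J\mid Z)\leq\log2+\frac12\log N$. Lemma \ref{lem-upper}, the lower bound of Lemma \ref{lem-mixture} and \eqref{e-M} then yield
$$
C\geq F(Z)\geq-M+a_1\Big(\frac12\log N-\log2\Big).
$$
Since $a_1>0$, this is false for large $N$.
\end{proof}

\section{Uniqueness and mixing of weighted equilibrium states}\label{S-5}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Let $\mu$ be any $\ba$-weighted equilibrium state of $f$; one exists by Sect.~\ref{S-2.2}. By Proposition \ref{pro-tail}, each tail set has measure $0$ or at least $1/\#G$. Hence $X$ is partitioned into finitely many tail sets $E_1,\ldots,E_d$ of positive measure that are atoms of $(\T,\mu)$.

For all Borel sets $A,B\subseteq X$ we have
\begin{equation}\label{e-atoms}
\mu(A\cap\sigma^{-n}B)-\sum_{j=1}^d\mu(A\mid E_j)\,\mu(E_j\cap\sigma^{-n}B)\longrightarrow0\qquad(n\to\infty).
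\end{equation}
To see this, note that the sum is the integral of $\E_\mu({\bf 1}_A\mid\T)$ over $\sigma^{-n}B$. If $B$ depends on finitely many coordinates, then $\sigma^{-n}B\in\B_{n-s}$ for some fixed $s$ and all $n\geq s$. The difference in \eqref{e-atoms} is then at most
$$
\big\|\E_\mu({\bf 1}_A\mid\B_{n-s})-\E_\mu({\bf 1}_A\mid\T)\big\|_{L^1(\mu)}
$$
in absolute value, and this tends to $0$ by the reverse martingale convergence theorem. The general case follows by approximation, since replacing $B$ by $B'$ changes the difference by at most $2\mu(B\triangle B')$ for every $n$.

By invariance and Proposition \ref{pro-tail}, for $n\geq q$ and each $j$,
$$
\sum_{g\in G}\mu(E_j\cap\sigma^{-(n-g)}B)=\sum_{g\in G}\mu(\sigma^{-g}E_j\cap\sigma^{-n}B)\geq\mu(B).
$$
Combining this with \eqref{e-atoms}, we obtain
\begin{equation}\label{e-final}
\liminf_{n\to\infty}\sum_{g\in G}\mu(A\cap\sigma^{-(n-g)}B)\geq\mu(B)\sum_{j=1}^d\mu(A\mid E_j)\geq\mu(A)\mu(B).
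\end{equation}
For $G=\{q-p,\ldots,q\}$ this is \eqref{e-weak}. For $G=\{q\}$, applying \eqref{e-final} to both $A$ and $X\setminus A$ gives \eqref{e-mix}.

If $\sigma^{-1}B=B$, then \eqref{e-final} with $A=X\setminus B$ shows that $\mu(B)\in\{0,1\}$. Thus {\it every} $\ba$-weighted equilibrium state of $f$ is ergodic. If there were two distinct ones, their midpoint would be another, by Sect.~\ref{S-2.2}. But the midpoint is not an extreme point of $\M(X,\sigma)$, so it is not ergodic. This proves uniqueness.
\end{proof}

\end{document}
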